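\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp criterion for the survival asymptotics of weakly subcritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The survival probability of a weakly subcritical branching process in random environment is known to be asymptotically proportional to the probability that the associated random walk stays nonnegative, provided that the tilted walk is asymptotically stable and the offspring variances satisfy a moment condition. We determine what is true for non-lattice walks without these two hypotheses. The ratio of the two probabilities always converges outside a set of times of weighted density zero, and the limit is positive if and only if an explicit condition of Kesten--Stigum type holds. No exceptional times are needed if the walk is asymptotically stable. Nor are they needed, for any walk, if the offspring laws belong to a large class containing the Poisson and geometric laws. An example shows that in general they cannot be avoided. We also prove that the Yaglom limit does not depend on the initial population size, which answers a question of Bansaye.
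\end{abstract}

{\small\noindent\emph{MSC 2020 subject classifications.} Primary 60J80, Secondary 60G50, 60K37.\\
\emph{Key words and phrases.} Branching process, random environment, survival probability, ratio limit theorem, Kesten--Stigum condition, Yaglom limit.}

\section{Introduction and main results}

Let $Q$ be a random probability measure on $\mathbb N_0$ with mean $m=m(Q)\in(0,\infty)$, and let the environment $\Pi=(Q_1,Q_2,\dots)$ consist of independent copies of $Q$. Given $\Pi$, the members of generation $n-1$ have independent numbers of children with law $Q_n$. The generation sizes $Z_0,Z_1,\dots$ form a \emph{branching process in random environment}. We write $\PP_z$ if $Z_0=z$, and $\PP=\PP_1$. Put $X=\log m$, $X_n=\log m(Q_n)$ and
\[ S_n=X_1+\dots+X_n,\qquad L_n=\min_{0\le k\le n}S_k,\qquad M_n=\max_{0\le k\le n}S_k . \]
Given $\Pi$, the sequence $W_n=e^{-S_n}Z_n$ is a martingale. In particular
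\begin{equation}\label{first} \PP_z\{Z_n>0\mid\Pi\}\le z e^{L_n}. \end{equation}
The following hypothesis is in force throughout.

\paragraph{Assumption A.} \emph{The process is weakly subcritical: $\EE[Xe^{\beta X}]=0$ for some $0<\beta<1$. The law of $X$ is not concentrated on any set $c+h\mathbb Z$.}

\medskip
Let $\gamma=\EE[e^{\beta X}]$. Under the tilted measure $\bP$ the $Q_n$ are independent with law $\gamma^{-1}m(q)^\beta\,\PP\{Q\in dq\}$, and the law of $Z$ given $\Pi$ is unchanged. Thus $\bE[X]=0$, $\bE[e^{-\beta X}]<\infty$, and $\EE[\Phi]=\gamma^n\bE[e^{-\beta S_n}\Phi]$ for functionals $\Phi\ge0$ of the first $n$ generations.

Our subject is the ratio
\[ \kappa_n=\PP\{Z_n>0\}\big/\PP\{L_n\ge0\}. \]
Extending work of Guivarc'h and Liu \cite{gl} and of Geiger, Kersting and Vatutin \cite{gkv}, Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{abkv} proved that $\kappa_n$ has a finite positive limit under two further hypotheses. First, under $\bP$ the variable $X$ is attracted to a stable law of index $\alpha\in(1,2]$. Second, for some $d\in\mathbb N$ and some $p>\alpha$,
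\begin{equation}\label{zeta} \bE[(\log^+\zeta(d))^{p}]<\infty,\qquad\text{where }\ \zeta(d)=m^{-2}\sum_{y\ge d}y^2Q(\{y\}). \end{equation}
To our knowledge this is still the most general result under Assumption A. Later papers treat Markovian environments \cite{gll}, environments for which no such $\beta$ exists \cite{bv}, and continuous state processes \cite{cp}, the last under a sufficient hypothesis which entails an $x\log^2x$ moment.

To state the exact condition, put
\[ w(x)=1\big/\bE[X^+\min(1,X^+/x)]\quad(x>0),\qquad w(0)=1/\bE[X^+]. \]

\paragraph{Condition K.} \emph{With $m=m(Q_1)$,}
\[ \EE\big[m^{\beta-1}Z_1\,\log^+\!Z_1\;w\big(\log^+(Z_1/m)\big)\big]<\infty . \]

The role of the local density of $S_n$ at the origin will be played by
\[ p_n=\beta\gamma^{-n}\PP\{S_n\ge0\}=\beta\,\bE[e^{-\beta S_n};S_n\ge0]. \]
We shall see that $P_N=\sum_{n=0}^Np_n\to\infty$. Call a set $B\subset\mathbb N$ \emph{negligible} if $\sum_{n\in B,\,n\le N}p_n=o(P_N)$. The main theorem requires nothing beyond A.

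\begin{theorem}\label{th1}
Assume A. There are a number $0\le\kappa<\infty$ and a set $\cN\subset\mathbb N$ with negligible complement such that
\[ \limsup_{n\to\infty}\kappa_n=\lim_{n\to\infty,\ n\in\cN}\kappa_n=\kappa . \]
The number $\kappa$ is positive if and only if K holds. Moreover $\PP\{L_n\ge0\}\sim c\,\PP\{S_n\ge0\}/n$ as $n\to\infty$, for some $0<c<\infty$.
\end{theorem}

A formula for $\kappa$ is given in \eqref{kappa}. The exceptional times disappear as soon as \emph{either} the walk \emph{or} the offspring mechanism is mildly regular.

\paragraph{Assumption B1.} \emph{$\bar p_n:=\sup_x\bP\{x\le S_n\le x+1\}=O(p_{2n})$.}

\paragraph{Assumption B2.} \emph{There is a random variable $Y^*\ge0$ with finite second moment such that for all $t\ge0$}
\[ \EE\big[Z_1/m\,;\,Z_1>e^t(m\vee1)\,\big|\,m\big]\le \bP\{Y^*>t\}\quad\text{a.s.} \]

\paragraph{Remark.} Suppose that under $\bP$ the sums $S_n/a_n$ converge to a stable law of index $\alpha\in(1,2]$. Stone's local limit theorem \cite[Section 8.4]{bgt} gives $\bar p_n=O(1/a_n)$ and $p_n\sim c/a_n$ with $c>0$, so B1 holds. Assumption B2 puts no restriction on the walk. By Markov's inequality it holds whenever the variance of $Q$ is at most a constant times $m+m^2$. This covers Poisson, geometric and uniformly bounded offspring. Both B2 and the hypotheses of \cite{abkv} imply K (Lemma \ref{moments}). Unlike \eqref{zeta}, K and B2 allow $Q$ to have infinite variance.

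\begin{theorem}\label{th2}
Assume A and one of B1, B2. Then one may take $\cN=\mathbb N$ in Theorem \ref{th1} and in Theorems \ref{th4} and \ref{th5} below.
\end{theorem}

\begin{corollary}\label{cor}
Assume A, and let $S_n/a_n$ converge under $\bP$ to a stable law of index $\alpha\in(1,2]$. Then $na_n\gamma^{-n}\PP\{Z_n>0\}$ has a finite limit, which is positive if and only if K holds. If $\bE[X^2]<\infty$, then K is equivalent to
\[ \EE\big[m^{\beta-1}Z_1(\log^+Z_1)^2\big]<\infty . \]
\end{corollary}

One might expect $\kappa_n$ to converge under A alone, or at least under A and \eqref{zeta}. This is false, even for walks which only just fail to have a finite variance.

\begin{theorem}\label{th3}
There is an environment satisfying A and K, with $\bE[|X|^\alpha]<\infty$ for all $0<\alpha<2$ and $\bE[(\log^+\zeta(1))^p]<\infty$ for all $p>0$, such that
\[ 0=\liminf_{n\to\infty}\kappa_n<\limsup_{n\to\infty}\kappa_n . \]
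\end{theorem}

The two conditional limit theorems of \cite{abkv} extend as well.

\begin{theorem}\label{th4}
Assume A and K, and let $z\ge1$. As $n\to\infty$ in $\cN$, the laws $\PP_z\{Z_n\in\cdot\mid Z_n>0\}$ converge weakly to a probability distribution on $\mathbb N$ which does not depend on $z$. The moments of order $0<\vartheta<\beta$ converge too, and the limit has an infinite moment of order $\beta$.
\end{theorem}

Whether this limit depends on $z$ was asked by Bansaye \cite{ba}. Li, Zheng and Zhou \cite{lzz} recently proved independence for stable continuous state processes in a Brownian environment, by explicit computation, and they list the discrete case as open.

\begin{theorem}\label{th5}
Assume A and K. Let $z\ge1$, and let $r_n\le n/2$ be integers with $r_n\to\infty$. Under $\PP_z\{\,\cdot\mid Z_n>0\}$, as $n\to\infty$ in $\cN$, the variable $W_{r_n}$ converges in law to a limit with values in $(0,\infty)$, and
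\[ \max_{r_n\le j\le n-r_n}|W_j-W_{r_n}|\to0\quad\text{in probability.} \]
\end{theorem}

As in \cite{abkv}, lattice walks are not treated. When K fails we prove $\kappa_n\to0$, but we do not identify the rate.

The picture behind these results is as follows. Survival asks the walk to make an excursion of length $n$. The population follows $e^{S_j}$ unless, in some generation $j$, the offspring mean is carried by families larger than $e^{S_j}$. Condition K controls such generations near the two ends of the excursion. In the middle an irregular walk may, for special $n$, be forced to make a very unlikely jump, and this jump may come with a bad offspring law. This is the source of the exceptional times.

The change of measure and the description of the two ends by conditioned walks come from \cite{abkv,agkv,bd}. Condition K is an analogue of the condition of A\"\i d\'ekon \cite{ai} for the derivative martingale of a branching random walk. Chen \cite{ch} proved the necessity of that condition through an integral test for conditioned walks, and our necessity proof follows the same plan. The main new tool is an inequality for local probabilities (Lemma \ref{swap}) which replaces regular variation. It shows that $p_n/n$ is always a subexponential sequence, a property which is a hypothesis in the first passage theorems of Denisov and Shneer \cite{ds}. Section 2 contains the results on random walks, and Section 3 the proofs of the theorems.

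\section{Limit theorems and estimates for random walks}

In this section we work under $\bP$. The letters $c,C$ denote positive constants which may change from line to line. Put
\[ b_n=p_n/(n+1). \]

\paragraph{2.1 Local probabilities.} The first lemma is a form of Stone's ratio limit theorem \cite{st}. We include a proof by exchangeability, in the spirit of Neveu \cite{ne}.

\begin{lemma}\label{ratio}
We have $p_{n+1}\sim p_n$. If $f$ is measurable, a.e.\ continuous and $|f(x)|\le Ce^{-\theta|x|}$ for some $\theta>0$, then $\bE[f(S_n)]/p_n\to\int f(x)\,dx$.
\end{lemma}

\begin{proof}
We may assume $\theta\le\beta$. Let $F_n(x)=\bE[e^{-\theta|x+S_n|}]$. The function $\log F_n$ is $\theta$-Lipschitz, and $F_n(x)^{1/n}\to1$ by the law of large numbers. Let $y$ be in the support of $X$, let $B=(y-\eps,y+\eps)$, and let $N_n$ count the $i\le n$ with $X_i\in B$. Then
\[ \bE\big[e^{-\theta|x+S_n|}\,\big|\,X_n\in B\big]=\bE\Big[e^{-\theta|x+S_n|}\frac{N_n}{n\bP\{X\in B\}}\Big]\sim F_n(x), \]
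because the fraction is bounded and its deviations from 1 have exponentially small probability. The left side is within a factor $e^{\theta\eps}$ of $F_{n-1}(x+y)$. Hence $F_n(x)\sim F_{n-1}(x+y)$.

The numbers $t$ with $F_n(x+t)\sim F_n(x)$ for all $x$ form a closed group, which therefore contains all differences of points of the support. By A this group is $\mathbb R$. Thus $F_n(x)/F_n(0)\to1$, boundedly on compact sets, and $F_n(0)\sim F_{n-1}(0)$.

A smooth $f$ with compact support satisfies $2\theta f(y)=\int(\theta^2f-f'')(x)e^{-\theta|y-x|}dx$. So
\[ \bE[f(S_n)]/F_n(0)\to\frac\theta2\int f(x)\,dx . \]
Hence the probability measures $e^{-\theta|x|}\bP\{S_n\in dx\}/F_n(0)$ converge vaguely, and thus weakly, to the probability measure $\frac\theta2e^{-\theta|x|}dx$. This extends the last display to all $f$ in the statement. The choice $f(x)=\beta e^{-\beta x}1_{\{x\ge0\}}$ gives $p_n\sim\frac\theta2F_n(0)$.
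\end{proof}

Since a centred walk is recurrent, it follows that $P_N\to\infty$. It also follows that for any $c,\eps>0$ there is a $C$ with
\begin{equation}\label{crude}
\bP\{|S_n-x|\le c\}\le Ce^{\eps|x|}p_n,\qquad p_n\le Ce^{\eps k}p_{n+k}\qquad(x\in\mathbb R,\ n,k\ge0).
\end{equation}

\begin{lemma}\label{swap}
For every $c>0$ there is a $C$ such that for $1\le k\le l$ and $|x|\le k$
\[ \bP\{|S_k-x|\le c\}\;\bP\{|S_l+x|\le c\}\le Ck^{-1/2}p_{k+l}. \]
\end{lemma}

\begin{proof}
Let $n=k+l$. Choose $\delta,\varrho>0$ with $\bP\{|X-y|\ge\delta\}\ge2\varrho$ for all $y$. Let $B$ be the event that $|X_i-X_{k+i}|\ge\delta$ for at least $\varrho k$ indices $i\le k$. By Hoeffding's inequality $\bP\{B^c\mid X_{k+1},\dots,X_n\}\le e^{-\eta k}$ with $\eta=2\varrho^2$. So the product in question is at most
\[ \bP\{B,\ |S_k-x|\le c,\ |S_n|\le2c\}+e^{-\eta k}\bP\{|S_l+x|\le c\}. \]
By \eqref{crude} with $\eps=\eta/3$, the second term is at most $Ce^{-\eta k/3}p_n$.

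For the first term, interchange $X_i$ and $X_{k+i}$ with probability $1/2$, independently for $i\le k$. This preserves the law of the increments, the event $B$ and the sum $S_n$. Given the original increments, the new $S_k$ is a constant plus $\sum_{i\le k}\pm(X_i-X_{k+i})/2$, with independent fair signs. The Littlewood--Offord inequality of Erd\H os \cite{er} states that such a sum, if $N$ of its coefficients have modulus at least $\delta/2$, falls in a given open interval of length $\delta$ with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le N^{-1/2}$. So the first term is at most $Ck^{-1/2}\bP\{|S_n|\le2c\}\le Ck^{-1/2}p_n$.
\end{proof}

Take $x=0$ and $c$ so large that $\bP\{|S_k|\le c\}>0$ for all $k$. Then Lemmas \ref{ratio} and \ref{swap} give
\begin{equation}\label{subexp} b_kb_{n-k}\le Ck^{-3/2}b_n,\qquad 1\le k\le n/2 . \end{equation}
Letting $n\to\infty$ shows in particular that $\sum b_k<\infty$.

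\paragraph{2.2 The killed walk.} We recall some fluctuation theory; see \cite[Chapters XII, XVIII]{fe} and \cite{bd}. Let $U_0=V_0=\delta_0$ and
\[ U_n(ds)=\bP\{S_1,\dots,S_n<0,\ -S_n\in ds\},\qquad V_n(dt)=\bP\{L_n\ge0,\ S_n\in dt\}. \]
Then $U=\sum U_n$ and $V=\sum V_n$ are the renewal measures of the strict descending ladder height $H^-$ (taken positive) and of the weak ascending ladder height $H^+$. Put $u(x)=U[0,x]$ and $v(x)=V[0,x]$ for $x\ge0$, and $u=v=0$ on $(-\infty,0)$. On $[0,\infty)$ both functions are subadditive, unbounded and at least 1, and
\begin{equation}\label{harm} \bE[u(x+X)]=u(x),\qquad\bE[v(x-X)]=v(x),\qquad x\ge0 . \end{equation}
Splitting the path at its first minimum, and reversing time, shows that
\begin{equation}\label{split}
(-L_n,S_n-L_n)\ \text{ and }\ (M_n-S_n,M_n)\ \text{ have the law }\sum_{i=0}^nU_i\otimes V_{n-i}.
\end{equation}
The Spitzer--Baxter identity reads
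\begin{equation}\label{baxter}
\sum_{n\ge0}r^n\!\int e^{-\theta t}V_n(dt)=\exp\sum_{n\ge1}\frac{r^n}n\bE[e^{-\theta S_n};S_n\ge0],\qquad|r|<1,\ \theta>0.
\end{equation}
It also holds for $U_n$, with $\bE[e^{\theta S_n};S_n<0]$ on the right.

From $\bP\{H^->x\}=\int\bP\{X<-x-t\}V(dt)$ we get $\bE[H^-]\le\bE[X^-v(X^-)]<\infty$. So $u(x)/x$ has a finite positive limit. Consequently
\[ \bP\{H^+>x\}=\int\bP\{X>x+s\}U(ds)\asymp\bE[1+X-x;X>x], \]
and $\bE[H^+\wedge x]\asymp\bE[X^+(X^+\wedge x)]$ for $x\ge1$. Erickson's inequality \cite{eri} for renewal functions states that $x\le v(x)\bE[H^+\wedge x]\le2x$. Therefore
\begin{equation}\label{uv} u(x)\asymp1+x,\qquad v(x)\asymp w(x),\qquad x\ge0 . \end{equation}

For $y\ge0$ put $q_n(y,B)=\bP\{y+L_n\ge0,\ y+S_n\in B\}$ and
\[ G^+(y,B)=\sum_{n\ge0}q_n(y,B),\qquad G^-(y,B)=\sum_{n\ge0}\bP\{M_n\le y,\ y-S_n\in B\}. \]
By \eqref{split},
\begin{equation}\label{green}
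\begin{aligned}
G^+(y,B)&=(U\otimes V)\{(s,t):s\le y,\ y-s+t\in B\},\\
G^-(y,B)&=(U\otimes V)\{(s,t):t\le y,\ y-t+s\in B\}.
\end{aligned}
\end{equation}
In particular $G^+(y,[0,x])\le u(y)v(x)$ and $G^-(y,[0,x])\le v(y)u(x)$.

\begin{proposition}\label{joint}
Let $F$ be measurable on $[0,\infty)^2$ with $|F(s,t)|\le Ce^{-\theta(s+t)}$ for some $\theta>0$. Suppose that every section $F(s,\cdot)$ and $F(\cdot,t)$ is a.e.\ continuous. Then
\[ b_n^{-1}\bE[F(-L_n,S_n-L_n)]\to\iint F(s,t)\,\big(U(ds)\,v(t)dt+u(s)ds\,V(dt)\big). \]
\end{proposition}

\begin{proof}
The first step is as in \cite{cnw}. For $\theta>0$ let $d_0=0$ and $d_n=\bE[e^{-\theta S_n};S_n\ge0]/n$. Then $d_n\sim b_n/\theta$ by Lemma \ref{ratio}. By \eqref{subexp}, dominated convergence and induction, the convolution powers satisfy $d^{*j}_n\le C^jb_n$ and $d_n^{*j}/b_n\to j(\sum_id_i)^{j-1}/\theta$. Expanding the exponential in \eqref{baxter} gives
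\[ b_n^{-1}\int e^{-\theta t}V_n(dt)\to\frac1\theta\exp\sum_id_i=\int_0^\infty e^{-\theta t}v(t)\,dt . \]
As $\theta>0$ is arbitrary, $e^{-\theta t}V_n(dt)/b_n\to e^{-\theta t}v(t)dt$ weakly. The same holds for $U_n$ and $u$.

Now use \eqref{split}. The terms with $i$ fixed, or with $n-i$ fixed, converge after division by $b_n$, by dominated convergence. The terms with $k\le i\le n-k$ contribute at most $C\sum_{i=k}^{n-k} b_ib_{n-i}\le Ck^{-1/2}b_n$.
\end{proof}

We record three consequences. For $y\ge0$ and $f$ as in Lemma \ref{ratio},
\begin{equation}\label{local} b_n^{-1}\int f(x)\,q_n(y,dx)\to u(y)\int_0^\infty f(x)v(x)\,dx . \end{equation}
Indeed, take $F(s,t)=1_{\{s\le y\}}f(y-s+t)$. In the limit $f(x)$ is integrated against the sum of the $U\otimes V$-measures of $\{s\le y,\ t-s\le x-y\}$ and $\{t\le x,\ t-s\ge x-y\}$. The union of these sets is $[0,y]\times[0,x]$, and their intersection is null for almost every $x$. This proves \eqref{local}. In particular
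\begin{equation}\label{stay} \PP\{L_n\ge0\}\sim\gamma^nb_n\int_0^\infty e^{-\beta x}v(x)\,dx . \end{equation}
Finally, for $a\in\mathbb N$ let
\[ A_n=A_n(a)=\{L_n\ge-a,\ S_n\le a\}. \]
Since $L_n-\beta S_n=(1-\beta)L_n-\beta(S_n-L_n)$, the proposition gives
\begin{equation}\label{trunc} \lim_{a\to\infty}\limsup_{n\to\infty}\,b_n^{-1}\bE[e^{L_n-\beta S_n};A_n^c]=0 . \end{equation}

\paragraph{2.3 The measures $\bP^\pm$ and $\bM^\pm$.} Let $y\ge0$. By \eqref{harm} there are laws $\bP_y^+$ and $\bP^-_y$ of the environment whose densities with respect to $\bP$ on $\sigma(Q_1,\dots,Q_n)$ are
\[ \frac{u(y+S_n)}{u(y)}1_{\{L_n\ge-y\}}\qquad\text{and}\qquad\frac{v(y-S_n)}{v(y)}1_{\{M_n\le y\}} . \]
We always keep $S_0=0$. Under $\bP^\pm_y$ the sequence $T_n=y\pm S_n$ is a Markov chain on $[0,\infty)$. By \eqref{green} its expected number of visits to $[0,x]$ is at most $u(x)v(x)$, so $T_n\to\infty$ a.s.

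Let $y\le y'$, $B\in\sigma(Q_1,\dots,Q_k)$ and $n\ge k$. By subadditivity,
\[ 0\le u(y')\bP^+_{y'}\{B,L_n\ge-y\}-u(y)\bP_y^+\{B\}\le u(y'-y)\bP\{L_n\ge-y\}, \]
and the right side tends to 0 as $n\to\infty$. The same argument applies to $\bP^-_y$. Hence there are $\sigma$-finite measures $\bM^+$ on $\{L_\infty>-\infty\}$ and $\bM^-$ on $\{M_\infty<\infty\}$ with
\begin{equation}\label{M} \bM^+\{\,\cdot\,,L_\infty\ge-y\}=u(y)\bP^+_y,\qquad\bM^-\{\,\cdot\,,M_\infty\le y\}=v(y)\bP^-_y . \end{equation}

The next result is proved by the method of \cite[Section 2.3]{abkv}. A prime marks quantities computed from the reversed environment $Q_i'=Q_{n-i+1}$.

\begin{proposition}\label{ends}
Fix $a,k\in\mathbb N$. Let $\Phi(q,q',x)$ be a bounded measurable function of two $k$-tuples of offspring laws and of $x\in[-a,a]$, continuous in $x$. Then
\[ b_n^{-1}\bE\big[\Phi\big((Q_i)_{i\le k},(Q_i')_{i\le k},S_n\big);A_n\big]\to u(a)\int_{-a}^av(a+x)\,(\bE^+_a\otimes\bE^-_{a+x})[\Phi(\cdot,\cdot,x)]\,dx . \]
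\end{proposition}

\begin{proof}
We may assume $0\le\Phi\le1$. Given the first $k$ and the last $k$ offspring laws, the expectation equals $1_{\{L_k\ge-a\}}\int f(y)\,q_{n-2k}(a+S_k,dy)$, where
\[ f(y)=\Phi(\cdot,\cdot,x)1_{\{M_k'-a\le x\le a\}},\qquad x=y-a+S_k'. \]
By \eqref{local} and Fatou's lemma, the lower limit is at least the asserted limit. The same holds for $1-\Phi$. For $\Phi=1$ the assertion is a case of \eqref{local}. The claim follows.
\end{proof}

\paragraph{2.4 Upper estimates.} The following three bounds will control the middle of the excursion. None of them uses B1 or B2.

\begin{proposition}\label{upper}
Uniformly in $x,y\ge0$ and $n,N\ge0$,
\begin{align}
q_n(y,[x,x+1])&\le Cu(y)v(x)\,\bar p_{\lfloor n/3\rfloor}/(n+1),\label{up1}\\
\sum_{n\le N}(n+1)\,q_n(y,[x,x+1])&\le Cu(y)v(x)P_N.\label{up2}
\end{align}
For fixed $a$, uniformly in $y\ge0$ and $0<j<n$,
\begin{equation}\label{up3} \bP\{A_n,\ a+S_j\le y\}\le Cb_n\min\Big(1,\frac{(1+y)^3}{(j\wedge(n-j))^{3/2}}\Big). \end{equation}
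\end{proposition}

\begin{proof}
For \eqref{up1} let $k=\lfloor n/3\rfloor$. As in \cite{abkv}, conditioning on the first and the last $k$ steps bounds the left side by $\bar p_k\bP\{L_k\ge-y\}\bP\{M_k\le x+1\}$. Write $|\cdot|$ for total mass. Both probabilities decrease in $k$, so \eqref{split} gives
\[ \bP\{L_k\ge-y\}\le\frac{u(y)}{k+1}\sum_{l\le k}|V_l|,\qquad\bP\{M_k\le x+1\}\le\frac{v(x+1)}{k+1}\sum_{i\le k}|U_i| . \]
Since $\sum_{i+l=r}|U_i||V_l|=1$ for every $r$, the product of the two sums is at most $2k+1$. This proves \eqref{up1}.

Differentiating \eqref{baxter} in $r$ gives $(n+1)V_n=\sum_{j=0}^n\bP\{S_j\in\cdot\,,S_j\ge0\}*V_{n-j}$. Let $J$ be an interval of length at most 1. Stopping at the first visit to $J$ shows that
\[ \sum_{j\le N}\bP\{S_j\in J\}\le\sum_{j\le N}\bP\{|S_j|\le1\}\le CP_N . \]
Therefore $\sum_{n\le N}(n+1)V_n(J)\le Cv(r)P_N$ if $J\subset[0,r]$. The same holds for $U_n$ and $u$. The left side of \eqref{up2} is at most
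\[ \sum_{i,l\le N}\big((i+1)+(l+1)\big)\,(U_i\otimes V_l)\{s\le y,\ t\le x+1,\ y-s+t\in[x,x+1]\}. \]
All sections of this set are intervals of length at most 1, and \eqref{up2} follows.

For \eqref{up3} we first show that there are $r\in\mathbb N$ and $c,C$, depending on $a$, with
\begin{equation}\label{ballot}
\bP\{L_j\ge-2a,\ |S_j-x|\le2a+1\}\le C\,\frac{1+x}j\,\bP\{|S_{j+r}-x|\le c\}
\end{equation}
for $x\ge0$ and $j\ge1$. Choose $0<\delta<\delta'$ such that both $X$ and $-X$ fall in $[\delta,\delta']$ with positive probability, and choose $r$ with $r\delta\ge2a+\delta$. Placing $r$ steps from $[\delta,\delta']$ in front of the path bounds the left side by
\[ C\,\bP\{S_1,\dots,S_{j+r}\ge\delta,\ |S_{j+r}-x|\le c\}. \]
A sequence with sum $\sigma>0$ has at most $\sigma/\delta$ cyclic shifts whose partial sums are all at least $\delta$. Indeed, the starting points of these shifts cut the cycle into blocks with sums at least $\delta$. Averaging over the shifts gives \eqref{ballot}. The same bound holds for the walk $-S$.

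Since $\bP\{A_n\}\le Cb_n$, we may assume $(1+y)^2\le k:=j\wedge(n-j)$. Let $x\in[0,y]$ be an integer. On $A_n\cap\{x\le a+S_j<x+1\}$ the event on the left of \eqref{ballot} occurs for the walk $(S_i)_{i\le j}$. It also occurs, with $n-j$ in place of $j$, for the independent walk $(-S'_i)_{i\le n-j}$. By Lemma \ref{swap} the probability of this is at most
\[ C\frac{(1+x)^2}{j(n-j)}\,k^{-1/2}p_{n+2r}\le C(1+x)^2k^{-3/2}b_n . \]
Summing over $x$ proves \eqref{up3}.
\end{proof}

We close with a divergence criterion for additive functionals.

\begin{lemma}\label{div}
Let $(T_j)$ be a Markov chain, $\mu$ a finite measure on $[0,\infty)$, and $\varphi_r(x)\in[0,1]$ jointly measurable. Suppose that for a positive, locally bounded, measurable function $H$, some $c>0$ and every starting point $y$,
\[ E_y\sum_{j\ge0}\varphi_r(T_j)\le H(r)\ \text{ for all }r,\qquad\liminf_{r\to\infty}\frac1{H(r)}E_y\sum_{j\ge0}\varphi_r(T_j)\ge c . \]
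If $\int H\,d\mu=\infty$, then $\Sigma:=\sum_j\int\varphi_r(T_j)\mu(dr)=\infty$ a.s., for every starting point.
\end{lemma}

\begin{proof}
Let $\Sigma_N$ and $H_N$ be obtained from $\Sigma$ and $\int H\,d\mu$ by restricting $\mu$ to $[0,N]$. Then $H_N\to\infty$. The Markov property gives $E_y[\Sigma_N^2]\le2H_N^2$, while $E_y[\Sigma_N]\ge cH_N/2$ for large $N$. By the Paley--Zygmund inequality $P_y\{\Sigma_N\ge cH_N/4\}\ge c^2/32$ for large $N$. Hence $P_y\{\Sigma=\infty\}\ge c^2/32$ for all $y$. The event $\{\Sigma=\infty\}$ is shift invariant, so L\'evy's zero--one law completes the proof.
\end{proof}

\section{Proofs of the theorems}

Under all measures on environments, $Z$ denotes the branching process in the given environment. We also attach to each $Q_j$ a size-biased variable $\xi_j$, equal to $y$ with probability $yQ_j(\{y\})/m(Q_j)$, and a standard exponential variable $\mathsf e_j$. All of these are independent given $\Pi$. Dropping the index, put
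\[ \ell=\log\xi,\qquad Y=(\ell-X)^+,\qquad\Lambda=\ell+\mathsf e,\qquad I=\bE[u(\Lambda)v(\Lambda-X)] . \]
Note that $\bP\{\Lambda>y\mid Q\}=\bE[1\wedge\xi e^{-y}\mid Q]$. By \eqref{uv}, Condition K says that
\[ \bE[\ell\,v(Y)]<\infty . \]

\begin{lemma}\label{moments}
i) K implies $I<\infty$.

ii) If $\bE[X^2]<\infty$, then K is equivalent to $\bE[\ell^2]<\infty$.

iii) B2 implies K.

iv) \eqref{zeta} implies $\bE[Y^p]<\infty$, and the hypotheses of \cite{abkv} imply K.
\end{lemma}

\begin{proof}
i) We have $u(\Lambda)v(\Lambda-X)\le C(1+\mathsf e)^2(1+\ell)v(Y)$. Also $v(Y)\le C(1+\ell+X^-)$ and $\ell\le\ell v(Y)$.

ii) Here $v(x)\asymp1+x$. Use $Y\le\ell+X^-$ and $\ell^2\le4X^2+2\ell Y$.

iii) Let $Y_1=(\ell-X^+)^+$. B2 says that, given $X$, the variable $Y_1$ is stochastically dominated by $Y^*$. Now $\ell v(Y)\le C(X^++Y_1)(1+X^-+Y_1)$ and $X^+X^-=0$.

iv) Since $\zeta(d)=\bE[\xi/m;\xi\ge d\mid Q]$, Markov's inequality gives $\bP\{Y>\log^+\zeta(d)+t,\ \xi\ge d\}\le e^{-t}$. On $\{\xi<d\}$ we have $Y\le\log d+X^-$. This proves the first claim. In the stable case $w(x)\le C(1+x)^{\alpha-1+\eps}$ for every $\eps>0$, and $X$ has all moments of order less than $\alpha$. As $\ell\le X^++Y$ and $p>\alpha$, H\"older's inequality gives K.
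\end{proof}

Let $f_j$ be the generating function of $Q_j$, and let $f_{j,n}=f_{j+1}\circ\dots\circ f_n$. For $0\le t\le1$,
\[ 1-f_j(1-t)=e^{X_j}t\,(1-\eps_j(t)),\qquad\eps_j(t):=\bE\Big[\frac1{\xi_j}\sum_{i=0}^{\xi_j-1}\big(1-(1-t)^i\big)\,\Big|\,\Pi\Big]. \]
The function $\eps_j$ is nondecreasing and $\eps_j(1)<1$. For $0<c\le1$ and $y\ge0$,
\begin{equation}\label{eps}
\eps_j(t)\le\bE[1\wedge t\xi_j\mid\Pi],\qquad\eps_j(ce^{-y})\ge\tfrac12(1-e^{-c/4})\,\bP\{\ell_j>y\mid\Pi\}.
\end{equation}
For the second bound note that $\ell_j>y$ forces $\xi_j\ge2$, and then at least half of the indices $i$ satisfy $i\ge\xi_j/4$. For $t_j=1-f_{j,n}(s)$ iteration gives
\begin{equation}\label{prod} e^{S_i}t_i=e^{S_l}t_l\prod_{j=i+1}^l(1-\eps_j(t_j)),\qquad0\le i\le l\le n . \end{equation}
Similarly $D_k(s)=e^{-S_k}(1-f_k\circ\dots\circ f_1(s))$, a quantity also used in \cite{gkv}, satisfies
\begin{equation}\label{prodD} D_k(s)=(1-s)\prod_{j=1}^k\big(1-\eps_j(e^{S_{j-1}}D_{j-1}(s))\big). \end{equation}
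So $D_k(s)$ decreases to a limit $D(s)\le(1-s)\wedge e^{-M_\infty}$. Let $W=\lim W_k$. Write $\bM^+_z$ for $\bM^+$ with $Z_0=z$, and define
\[ h(z)=\bM^+_z[W^\beta],\qquad g(s)=\bM^-[D(s)^\beta]. \]
H\"older's inequality and \eqref{first} give $\bE[W^\beta\mid\Pi]\le ze^{(1-\beta)L_\infty}$. By \eqref{M}, $-L_\infty$ has distribution $U$ under $\bM^+$, and $M_\infty$ has distribution $V$ under $\bM^-$. Hence $h$ and $g$ are finite, and $g(s)\to0$ as $s\to1$.

\begin{lemma}\label{KS}
We have $h(1)g(0)>0$ if and only if K holds.
\end{lemma}

\begin{proof}
Let $Z_0=1$. Fix an environment with $T_j=y+S_j\ge0$ for all $j$ and $T_j\to\infty$. Apply \eqref{prod} with $s=1-e^{-T_n}$. Then
\[ t_0=e^{-y}\prod_{j\le n}(1-\eps_j(t_j)),\qquad t_0e^{-T_j}\le t_j\le e^{-T_j}, \]
and $t_0\to1-\bE[\exp(-e^{-y}W)\mid\Pi]$ as $n\to\infty$. With \eqref{eps} we obtain, $\bP_y^+$-a.s.,
\begin{equation}\label{impl1}
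\begin{aligned}
\sum_j\bP\{\Lambda_j>T_j\mid\Pi\}<\infty\ &\Longrightarrow\ \bP\{W>0\mid\Pi\}>0\\
&\Longrightarrow\ \sum_j\bP\{\ell_j>T_j\mid\Pi\}<\infty .
\end{aligned}
\end{equation}
In the same way \eqref{prodD} gives, $\bP^-_y$-a.s.\ and with $T_j=y-S_j$,
\begin{equation}\label{impl2}
\begin{aligned}
\sum_j\bP\{\Lambda_j>T_{j-1}\mid\Pi\}<\infty\ &\Longrightarrow\ D(0)>0\\
&\Longrightarrow\ \sum_j\bP\{\ell_j>T_{j-1}\mid\Pi\}<\infty .
\end{aligned}
\end{equation}
By \eqref{green},
\begin{equation}\label{mean}
\begin{aligned}
\sum_{j\ge1}\bP_y^+\{\Lambda_j>T_j\}&=\int\frac{G^+(y,dx)}{u(y)}\,\bE[u(x+X);x<\Lambda-X]\le I,\\
\sum_{j\ge1}\bP_y^-\{\Lambda_j>T_{j-1}\}&=\int\frac{G^-(y,dx)}{v(y)}\,\bE[v(x-X);x<\Lambda]\le I .
\end{aligned}
\end{equation}
Thus K implies $h(1)g(0)>0$.

Now suppose that K fails. We have $\ell v(Y)\le2\ell v(\ell)+X^-v(X^-)$, and the last term is integrable. So one of the following two cases occurs.

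\emph{Case 1: $\bE[X^+v(Y)]=\infty$.} Work under $\bP^+_y$. Given $(Q_i,\xi_i)_{i<j}$ with $T_{j-1}=x$, the event $\{\ell_j>T_j\}$ has probability
\[ \frac{\bE[u(x+X);Y>x]}{u(x)}\ge c\int\varphi_r(x)\,\mu(dr), \]
where $\varphi_r(x)=1_{\{x<r\}}/u(x)$ and $\mu(dr)=\bE[X^+;Y\in dr]$. By \eqref{green}, the quantity $\bE_y^+\sum_j\varphi_r(T_j)=G^+(y,[0,r))/u(y)$ lies between $v(r)-v(y+1)$ and $v(r)$. So Lemma \ref{div} applies with $H=v$. By the conditional Borel--Cantelli lemma, $\ell_j>T_j$ infinitely often a.s. Hence the last series in \eqref{impl1} diverges a.s. As $y$ is arbitrary, $h(1)=0$.

\emph{Case 2: $\bE[\ell v(\ell);\ell>4X^+]=\infty$.} Work under $\bP_y^-$. Given $(Q_i,\xi_i)_{i<j}$ with $T_{j-1}=x$, the event $\{\ell_j>T_{j-1}\}$ has probability
\[ \frac{\bE[v(x-X);\ell>x]}{v(x)}\ge\frac12\int\varphi_r(x)\,\mu(dr), \]
where $\varphi_r=1_{[r/2,r)}$ and $\mu(dr)=\bP\{\ell\in dr,\ \ell>4X^+\}$. Here we used that $x\ge2X^+$ implies $v(x-X)\ge v(x/2)\ge v(x)/2$. By \eqref{green},
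\[ v(r/2)\,U[r/2,r-y)\le\bE^-_y\sum_j\varphi_r(T_j)\le u(r)v(r). \]
Since $u(r)/r$ has a finite positive limit, Lemma \ref{div} applies with $H=uv$ and $c=1/4$. As before, the last series in \eqref{impl2} diverges a.s., and $g(0)=0$.
\end{proof}

We turn to the middle of the excursion. For $a,k\in\mathbb N$ put
\[ R_{n,k}(a)=b_n^{-1}\sum_{j=k+1}^{n-k}\bP\{A_n,\ \Lambda_j>a+S_j\}. \]

\begin{lemma}\label{middle}
Assume K. There is a set $\cN$ with negligible complement such that
\[ \lim_{k\to\infty}\ \limsup_{n\to\infty,\ n\in\cN}R_{n,k}(a)=0\qquad\text{for all }a\in\mathbb N . \]
Under B1 or B2 one may take $\cN=\mathbb N$.
\end{lemma}

\begin{proof}
Constants may depend on $a$. Let $e(i,l)=\bP\{A_{i+l+1},\ \Lambda_{i+1}>a+S_{i+1}\}$. Then $b_nR_{n,k}$ is the sum of $e(i,l)$ over $i,l\ge k$ with $i+l=n-1$.

\emph{Under B2.} The event $\Lambda_j>a+S_j$ means that $a+S_{j-1}\wedge S_j<\Lambda_j-X_j^+$. Given the walk, the right side is stochastically dominated by a sum $Y^*+\mathsf e$ of independent terms. So \eqref{up3} gives
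\[ R_{n,k}\le C\,\bE\sum_{i\ge k}\min\big(1,(1+Y^*+\mathsf e)^3i^{-3/2}\big). \]
The sum over all $i\ge1$ is at most $C(1+Y^*+\mathsf e)^2$, and dominated convergence applies.

\emph{A general bound.} For $x,y\in\mathbb N_0$ put
\begin{gather*}
\pi_i(x)=q_i(a,[x,x+1)),\qquad\pi'_l(y)=q_l(y+1,[0,2a+1]),\\
\nu(x,y)=\bP\{|x+X-y|<1,\ x<\Lambda-X,\ y<\Lambda\}.
\end{gather*}
Decomposing according to the integer parts of $a+S_i$ and $a+S_{i+1}$ gives
\begin{equation}\label{eil} e(i,l)\le\sum_{x,y}\pi_i(x)\,\nu(x,y)\,\pi_l'(y). \end{equation}
By time reversal,
\[ \pi_l'(y)\le\bP\{M_l\le2a+1,\ 2a+1-S_l\in[y+1,y+2a+2]\}. \]
So \eqref{green} yields $\sum_i\sum_{x\le r}\pi_i(x)\le Cv(r)$ and $\sum_l\sum_{y\le r}\pi'_l(y)\le Cu(r)$ for $r\ge0$. Given $X$ and one of $x,y$, at most two values of the other satisfy $|x+X-y|<1$. Therefore
\[ \rho_k:=\sum_{i\ge k}\sum_{x,y}\nu(x,y)\big(\pi_i(x)u(y)+v(x)\pi_i'(y)\big) \]
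satisfies $\rho_0\le CI<\infty$. Hence $\rho_k\to0$.

\emph{Under B1.} The sequence $\bar p_n$ is nonincreasing, and $\bar p_n\le Cp_{2n}\le C\bar p_{2n}$. Hence $\bar p_{\lfloor i/3\rfloor}\le Cp_n$ for $i\ge(n-1)/2$. For such $i$, \eqref{up1} gives $\pi_i(x)\le Cv(x)b_n$ and $\pi_i'(y)\le Cu(y)b_n$. Applying this to the larger index in \eqref{eil} shows that $R_{n,k}\le C\rho_k$.

\emph{The general case.} By \eqref{eil} and \eqref{up2},
\begin{equation}\label{ces} \sum_{n\le N}p_nR_{n,k}\le\sum_{k\le i,l\le N}\big((i+1)+(l+1)\big)e(i,l)\le C\rho_kP_N . \end{equation}
For fixed $i$, Proposition \ref{ends} shows that $b_n^{-1}\big(e(i,n-1-i)+e(n-1-i,i)\big)$ tends to
\[ u(a)\int_0^{2a}v(y)\big(\bP_a^+\{\Lambda_{i+1}>T_{i+1}\}+\bP_y^-\{\Lambda_{i+1}>T_i\}\big)\,dy . \]
Let $\sigma_k(a)$ be the sum of these limits over $i\ge k$. By \eqref{mean}, $\sigma_k(a)\to0$ as $k\to\infty$. For $k'>k$ we have $R_{n,k}\le\sigma_k+R_{n,k'}+o(1)$. Using \eqref{ces} for $k'$ and letting $k'\to\infty$ gives $\sum_{n\le N}p_n(R_{n,k}-\sigma_k)^+=o(P_N)$. Put
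\[ \theta_n=\sum_{a,k\ge1}2^{-a-k}\big(1\wedge(R_{n,k}(a)-\sigma_k(a))^+\big),\qquad\delta_N=\sup_{N'\ge N}\frac1{P_{N'}}\sum_{n\le N'}p_n\theta_n . \]
Then $\delta_N\downarrow0$. Let $\cN=\{n:\theta_n\le\sqrt{\delta_n}\}$. The indices $n\le N$ outside $\cN$ have total weight at most $\sqrt{\delta_N}P_N$. Also $\limsup_{n\in\cN}R_{n,k}(a)\le\sigma_k(a)$ for all $a$ and $k$.
\end{proof}

From now on $\cN$ is this set if K holds, and $\cN=\mathbb N$ otherwise. The next lemma separates the contributions of the two ends.

\begin{lemma}\label{main}
Let $z\ge1$, $0\le s<1$, and let $\chi:[0,\infty)\to[0,1]$ be continuous. Put
\[ \Psi_{n,k}=\frac{\EE_z[\chi(W_k)(1-s^{Z_n})]}{\gamma^nb_n},\qquad\Psi=\frac{\Gamma(1-\beta)}\beta\,\bM_z^+[\chi(W)W^\beta]\,g(s), \]
with $0^0=1$. Then $\limsup_k\limsup_n\Psi_{n,k}\le\Psi$. If K holds, then also $\liminf_k\liminf_{n\in\cN}\Psi_{n,k}\ge\Psi$.
\end{lemma}

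\begin{proof}
Let $n\ge2k$ and $t_j=1-f_{j,n}(s)$. Then $\Psi_{n,k}=b_n^{-1}\bE[\Theta]$, where
\[ \Theta=e^{-\beta S_n}\bE\big[\chi(W_k)\big(1-(1-t_k)^{Z_k}\big)\,\big|\,\Pi\big]\le ze^{L_n-\beta S_n}. \]
Let $\bar t=e^{S_{n-k}-S_k}t_{n-k}=e^{S_n-S_k}D_k'(s)$. Define $\Phi_k$ like $\Theta$, with $(1-\bar t)^+$ in place of $1-t_k$. By \eqref{prod}, $t_j\le e^{S_n-S_j}$ and
\[ 0\le\bar t-t_k\le e^{S_n-S_k}\sum_{j=k+1}^{n-k}\eps_j(t_j). \]
The map $t\mapsto1-((1-t)^+)^{Z_k}$ is nondecreasing on $[0,\infty)$ with Lipschitz constant $Z_k$, and $\bE[Z_k\mid\Pi]=ze^{S_k}$. On $A_n$, \eqref{eps} gives $\eps_j(t_j)\le e^{2a}\bP\{\Lambda_j>a+S_j\mid\Pi\}$. Hence
\begin{equation}\label{compare} 0\le b_n^{-1}\bE[\Phi_k-\Theta;A_n]\le ze^{3a}R_{n,k}(a). \end{equation}

Now $\Phi_k$ is a function of the first $k$ offspring laws, the last $k$ offspring laws and $x=S_n$, to which Proposition \ref{ends} applies. Under $\bP^+_a\otimes\bP^-_{a+x}$ we have a.s.\ $S_k\to\infty$ and $W_k\to W$ in the first factor, and $D_k(s)\to D(s)$ in the second. By bounded convergence and \eqref{M}, the iterated limit $\lim_k\lim_nb_n^{-1}\bE[\Phi_k;A_n]$ equals
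\[ \int_{-a}^ae^{-\beta x}\,(\bM_z^+\otimes\bM^-)\big[\chi(W)\big(1-e^{-e^xWD(s)}\big);\,L_\infty\ge-a,\ M_\infty\le a+x\big]\,dx . \]
Here $W,L_\infty$ refer to the first factor and $D(s),M_\infty$ to the second. As $a\to\infty$ this increases to $\Psi$, because
\[ \int_{-\infty}^\infty e^{-\beta x}\big(1-e^{-\lambda e^x}\big)\,dx=\frac{\Gamma(1-\beta)}\beta\,\lambda^\beta,\qquad\lambda\ge0 . \]
The upper bound now follows from \eqref{compare} and \eqref{trunc}. The lower bound follows from \eqref{compare} and Lemma \ref{middle}.
\end{proof}

\paragraph{Proof of Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor}.} Take $z=1$, $s=0$ and $\chi=1$ in Lemma \ref{main}, so that $\Psi_{n,k}$ does not depend on $k$. By \eqref{stay}, $\limsup\kappa_n\le\kappa$, where
\begin{equation}\label{kappa} \kappa=\frac{\Gamma(1-\beta)\,h(1)\,g(0)}{\beta\int_0^\infty e^{-\beta x}v(x)\,dx}. \end{equation}
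If K fails, then $\kappa=0$ by Lemma \ref{KS}, and $\kappa_n\to0$. If K holds, then $\kappa>0$ and $\kappa_n\to\kappa$ along $\cN$. The last claim of Theorem \ref{th1} is \eqref{stay}. Under B1 or B2, Lemma \ref{middle} gives $\cN=\mathbb N$. The corollary follows from the Remark in Section 1 and Lemma \ref{moments} ii). \qed

\paragraph{Proof of Theorem \ref{th3}.} Choose integers $n_i$, with $n_1$ large, such that
\[ n_{i+1}\ge\exp(4J_i^2),\qquad\text{where }J_i=\sqrt{n_i}\,\log^2n_i . \]
Put $\omega_i=\exp(-\log^2n_i)$. Under $\bP$ let the law of $X$ have, for each $i$, an atom of mass $1/(2n_i)$ at $2J_i$ and mass $\omega_i$ spread uniformly over $B_i=[J_i/2,3J_i/2]$. The remaining mass sits at the point of $(-1,0)$ which makes $\bE[X]=0$.

If $X\in B_i$, let $Q$ be the mixture of the Poisson law with mean $\exp(X+n_i^2)$, taken with weight $\exp(-n_i^2)$, and the point mass at 0. Otherwise let $Q$ be Poisson with mean $e^X$. Define $\PP\{Q\in dq\}$ by normalizing $m(q)^{-\beta}\bP\{Q\in dq\}$, for any fixed $\beta\in(0,1)$.

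Then A holds, and $\bE[|X|^\alpha]<\infty$ for $\alpha<2$. We have $\zeta(1)\le e+\exp(n_i^2)$ if $X\in B_i$, and $\zeta(1)\le e+1$ otherwise. So $\log^+\zeta(1)$ has all moments, and so does $Y$ by Lemma \ref{moments} iv). Since $\ell v(Y)\le C(X^++Y)(1+Y)$, Condition K holds. Thus $\limsup\kappa_n>0$.

Let $i$ be large, and write $n=n_i$, $J=J_i$. The variables $X_j1_{\{X_j<J/2\}}$ lie in $[-1,\sqrt{\log n}\,]$ and have mean $-(1+o(1))J/n$. By Hoeffding's inequality their partial sums $S^0_k$ satisfy
\begin{equation}\label{hoeff} \bP\{|S^0_k+J|>J/4\}\le2e^{-c\log^3n},\qquad k=n-1,\,n . \end{equation}
The probability that $X_1,\dots,X_{n-1}$ are all less than $J/2$ tends to $e^{-1/2}$. Hence $\bP\{|S_{n-1}+J|\le J/4\}\ge1/2$. A final step in $B_i$ then gives $\bP\{|S_n|\le1\}\ge\omega_i/J$. By Lemma \ref{ratio} and \eqref{stay},
\[ \gamma^{-n}\PP\{L_n\ge0\}\ge c\,e^{-\log^2n}/(nJ). \]

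On the other hand, $\gamma^{-n}\PP\{Z_n>0\}=\bE[\Theta]$ with $\Theta=e^{-\beta S_n}\PP\{Z_n>0\mid\Pi\}$. By \eqref{first}, $\Theta\le e^{-\theta|S_n|}\le1$ for $\theta=\beta\wedge(1-\beta)$. The probability that one of the first $n$ steps exceeds $2J$ is at most $Cn/n_{i+1}\le e^{-n}$. Discard this event and the event in \eqref{hoeff} with $k=n$. On what remains there are two possibilities.
\begin{itemize}
\item Some $X_j$, $j\le n$, lies in $B_i$. Then $\PP\{Z_j>0\mid\Pi\}\le\exp(S_{j-1}-n^2)$, so $\Theta\le\exp(n+2Jn-n^2)$.
\item No step lies in $B_i$. Then $S_n$ is within $J/4$ of an odd multiple of $J$, so $\Theta\le e^{-3\theta J/4}$.
\end{itemize}
Altogether $\bE[\Theta]\le Ce^{-c\log^3n}$. Hence $\kappa_{n_i}\to0$. \qed

\paragraph{Proof of Theorem \ref{th4}.} Lemma \ref{main} with $\chi=1$ gives, along $\cN$,
\begin{equation}\label{factor} \frac{\EE_z[1-s^{Z_n}]}{\gamma^nb_n}\to\frac{\Gamma(1-\beta)}\beta\,h(z)\,g(s). \end{equation}
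Here $h(z)\ge h(1)>0$ and $g(0)>0$. Thus $\EE_z[s^{Z_n}\mid Z_n>0]\to1-g(s)/g(0)$. This limit does not involve $z$. Since $g(1-)=0$, it is the generating function of a random variable $Z^*$ with values in $\mathbb N$.

For $0<\vartheta<\beta$, H\"older's inequality and \eqref{first} give $\EE_z[Z_n^\vartheta\mid\Pi]\le ze^{\vartheta S_n+(1-\vartheta)L_n}$. So by Proposition \ref{joint}
\[ \EE_z[Z_n^\vartheta]\le z\gamma^n\,\bE\big[e^{(1-\beta)L_n-(\beta-\vartheta)(S_n-L_n)}\big]\le C\gamma^nb_n . \]
The conditional moments of every order $\vartheta<\beta$ are therefore bounded along $\cN$, and they converge by uniform integrability.

Convexity of generating functions gives $D(s)\ge(1-s)D(0)$. Hence $1-\EE[s^{Z^*}]\ge(1-s)^\beta$. If $\EE[(Z^*)^\beta]$ were finite, dominated convergence would give $1-\EE[s^{Z^*}]\le\EE[1\wedge(1-s)Z^*]=o((1-s)^\beta)$, a contradiction. \qed

\paragraph{Proof of Theorem \ref{th5}.} Fix the environment. Split each family size $N$ contributing to $Z_j$ into $N1_{\{N\le e^{S_j}\}}$ and $N1_{\{N>e^{S_j}\}}$, and centre both parts. This writes $W_j-W_{j-1}$ as the sum of two martingale differences. The first has variance at most $z\bE[\xi_je^{-S_j};\xi_j\le e^{S_j}\mid\Pi]$. The second has absolute mean at most $2z\bP\{\xi_j>e^{S_j}\mid\Pi\}$. Let $\Delta_{n,k}=\max_{k\le j\le n-k}|W_j-W_k|$. For $\eta>0$ Doob's inequalities give
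\[ \PP_z\{\Delta_{n,k}>\eta\mid\Pi\}\le C_\eta z\sum_{j=k+1}^{n-k}\bE[1\wedge\xi_je^{-S_j}\mid\Pi]. \]
Using this on $A_n$ and \eqref{first} on $A_n^c$, we obtain
\[ \frac{\PP_z\{\Delta_{n,k}>\eta,\ Z_n>0\}}{\gamma^nb_n}\le C_\eta ze^{2a}R_{n,k}(a)+\frac z{b_n}\bE[e^{L_n-\beta S_n};A_n^c]. \]
By Lemma \ref{middle}, \eqref{trunc} and \eqref{factor},
\[ \lim_{k\to\infty}\limsup_{n\in\cN}\,\PP_z\{\Delta_{n,k}>\eta\mid Z_n>0\}=0 . \]
Since $r_n\ge k$ eventually, this proves the second assertion. It also allows us to replace $W_k$ by $W_{r_n}$ in Lemma \ref{main} with $s=0$, for Lipschitz $\chi$. Thus, along $\cN$,
\[ \EE_z[\chi(W_{r_n})\mid Z_n>0]\to\bM^+_z[\chi(W)W^\beta]\big/h(z). \]
The right side defines a probability distribution on $(0,\infty)$. \qed

\end{document}
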